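\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\E}{\texttt{e}}
\newcommand{\N}{\texttt{n}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\plat}{plat}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\hpea}{hpea}
\DeclareMathOperator{\lpea}{lpea}

\title{A short proof of the Eulerian--Narayana factorization\\ for nonnesting multipermutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Elizalde proved that the polynomial counting nonnesting permutations of $\{1,1,2,2,\dots,n,n\}$ by descents and plateaus factors into an Eulerian polynomial and a Narayana polynomial. We give a short, self-contained, bijective proof of this theorem and of its refinement to a fixed underlying permutation. It uses one operation, a form of valley hopping, which pushes the first descent of the underlying permutation one place to the left. The argument applies unchanged to canon permutations with any number of copies of each entry.
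\end{abstract}

\section{Introduction}

\subsection{Multipermutations and their descents}

Descents on pattern-avoiding permutations of $\{1,1,2,2,\dots,n,n\}$ have been studied since Gessel and Stanley~\cite{GS} defined Stirling permutations in 1978. Joining the two copies of each entry by an arc turns any permutation of this multiset into a labeled matching. Forbidding crossings gives the quasi-Stirling permutations of Archer et al.~\cite{AGPS}, and forbidding nestings gives the following class, whose descents were counted by Elizalde~\cite{E1}.

\begin{definition}
Let $\C_n$ be the set of permutations of $\{1,1,2,2,\dots,n,n\}$ having no subsequence $abba$ with $a\neq b$. Its elements are the {\em nonnesting permutations}.
\end{definition}

If the first $a$ precedes the first $b$, then these two values appear as $aabb$, $abab$ or $abba$, and only in the last case do the second copies come in the opposite order. So $\pi$ is nonnesting exactly when its first copies and its second copies spell the same element $\sigma$ of $\S_n$, the set of permutations of $[n]=\{1,\dots,n\}$. We call $\sigma$ the {\em underlying permutation} of $\pi$, and we write $\C_n^\sigma$ for the set of all $\pi$ with underlying permutation $\sigma$.

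For a word $w=w_1w_2\dots w_m$ of integers, a position $i<m$ is a {\em descent} if $w_i>w_{i+1}$ and a {\em plateau} if $w_i=w_{i+1}$. Let $\des(w)$ and $\plat(w)$ count these positions, let $\Des(w)$ be the set of descents, and let $\maj(w)$ be the sum of the elements of $\Des(w)$. Set
$$A_n(t)=\sum_{\sigma\in\S_n}t^{\des(\sigma)},\qquad
C_n(t,u)=\sum_{\pi\in\C_n}t^{\des(\pi)}u^{\plat(\pi)},\qquad
C_n^\sigma(t,u)=\sum_{\pi\in\C_n^\sigma}t^{\des(\pi)}u^{\plat(\pi)}.$$

The main theorem of~\cite{E1} writes $C_n(t,u)$ as the Eulerian polynomial $A_n(t)$ times a Narayana polynomial. The proof there has two stages. One family of bijections on Dyck paths, together with a connectivity lemma, replaces $\sigma$ by the reverse-layered permutation with the same descent set. A second family then merges the layers. Elizalde later carried out the same two stages on words~\cite{E2}, allowing any number of copies of each entry and extending a result of Sulanke~\cite[Prop.~2]{Su} for $\sigma=n\dots21$.

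The shortest earlier proof that we know of is due to Beck and Deligeorgaki~\cite{BD}; see~\cite[Sec.~1]{DM} for a recent account. It combines Stanley's theory of $(P,\omega)$-partitions with a shift theorem of Stembridge and Br\"and\'en for labeled posets. It is not bijective, and it is formulated for the specializations $u=1$ and $u=t$.

The proof given here keeps both variables, quotes no theorem, and needs only one lemma. The lemma replaces a single entry of $\sigma$ by a new smallest value, which moves a descent one place to the left. Repeating this makes every descent disappear at the left end, so we need neither a normal form for $\sigma$ nor a second family of bijections.

The rearrangement used in the lemma has familiar ingredients. It is a version of the valley hopping of Foata and Strehl~\cite{FS}, which has been adapted to linear extensions by Br\"and\'en~\cite{Br} and to Stirling permutations by Lin, Ma and Zhang~\cite{LMZ}. The idea of commuting entries that are not adjacent in $\sigma$, inside maximal factors of $\pi$, is Elizalde's~\cite[Sec.~4]{E2}, and a run of steps is moved from one end of a subpath to the other in~\cite[Sec.~3.3]{E1}. Our contribution is the lowering step and the induction that it allows.

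\subsection{Dyck paths and Narayana polynomials}

A {\em Dyck path} goes from $(0,0)$ to $(n,n)$ by steps $\E=(1,0)$ and $\N=(0,1)$, staying weakly below the line $y=x$. Let $\D_n$ be the set of these paths. A {\em peak} is a pair of consecutive steps $\E\N$. It is {\em low} if it ends on the line $y=x$, and {\em high} otherwise. With $\lpea$ and $\hpea$ counting the two kinds of peaks, the {\em Narayana polynomial} is defined, as in~\cite{E1}, by
$$N_n(t,u)=\sum_{D\in\D_n}t^{\hpea(D)}u^{\lpea(D)}.$$

Section~\ref{sec:results} states the factorization and its refinement, Section~\ref{sec:proof} proves them, and Section~\ref{sec:general} treats multisets with more copies of each entry.

\section{Main results}\label{sec:results}

Our goal is the following theorem.

\begin{theorem}[Elizalde~\cite{E1}]\label{thm:main}
For every $n\ge1$, we have $C_n(t,u)=A_n(t)\,N_n(t,u)$.
\end{theorem}

\begin{example}
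For $n=3$, the two factors are $1+4t+t^2$ and $u^3+2tu+t+t^2$. The second one is already visible in the set
$$\C_3^{213}=\{221133,\ 212133,\ 221313,\ 212313,\ 213213\},$$
whose elements have weights $tu^3$, $t^2u$, $t^2u$, $t^2$ and $t^3$, with sum $t\,N_3(t,u)$.
\end{example}

As the example suggests, one can treat each underlying permutation separately.

\begin{theorem}[Elizalde~\cite{E1}]\label{thm:refined}
For every $\sigma\in\S_n$, we have $C_n^\sigma(t,u)=t^{\des(\sigma)}N_n(t,u)$.
\end{theorem}

The sets $\C_n^\sigma$ partition $\C_n$, so summing over $\sigma\in\S_n$ gives Theorem~\ref{thm:main}.

\section{Counting descents and plateaus}\label{sec:proof}

We prove Theorem~\ref{thm:refined} by induction on $\maj(\sigma)$, starting from $\iota=12\dots n$.

\subsection{The identity permutation}

This case is the standard encoding, also used in~\cite{E1}. Writing $\E$ for each first copy and $\N$ for each second copy is a bijection from $\C_n^\iota$ to $\D_n$. Its inverse labels both the $j$th $\E$ and the $j$th $\N$ by $j$. If two consecutive steps meet at the point $(p,q)$, where $p\ge q$, then their labels are
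$$\E\E:\ p,\,p+1;\qquad \N\N:\ q,\,q+1;\qquad \N\E:\ q,\,p+1;\qquad \E\N:\ p,\,q+1.$$
The first three pairs are increasing. The last is a plateau if the peak is low, and a descent if it is high. Hence
\begin{equation}\label{eq:base}
C_n^\iota(t,u)=N_n(t,u).
\end{equation}

\subsection{Moving a descent}

A word with two copies of each entry of $\sigma$ lies in $\C_n^\sigma$ if and only if
\begin{equation}\label{eq:order}
\text{the $r$th copy of $\sigma_j$ precedes the $r$th copy of $\sigma_{j+1}$, for all $r$ and all $j<n$.}
\end{equation}
We use this condition to define $\C_n^\sigma$ for any sequence $\sigma$ of $n$ distinct integers.

\begin{lemma}\label{lem:hop}
Let $i$ be the first descent of $\sigma\in\S_n\setminus\{\iota\}$, and let $\tau$ be obtained from $\sigma$ by changing the entry $z=\sigma_i$ to $0$. There is a bijection $h:\C_n^\sigma\to\C_n^\tau$ that preserves $\plat$, preserves $\des$ if $i>1$, and lowers $\des$ by one if $i=1$.
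\end{lemma}

\begin{proof}
Call an entry {\em small} if it is less than $z$, and {\em large} if it is greater than $z$. The neighbors of $z$ in $\sigma$ are small. Cut $\pi\in\C_n^\sigma$ at its small entries, and call the remaining factors that contain $z$ {\em blocks}. Each block is either a run $z^a$, or can be written uniquely as $z^aVz^b$, where $a,b\ge0$ and $V$ begins and ends with large entries. Define $h(\pi)$ as follows:
\begin{center}
{\em change every block $z^aVz^b$ to $z^bVz^a$, and then change every $z$ to $0$.}
\end{center}
The first operation only moves copies of $z$ past large entries. These are not neighbors of $z$ in $\sigma$, so condition~\eqref{eq:order} is preserved, and the operation is an involution on $\C_n^\sigma$. The second operation just renames a letter. Thus $h$ is a bijection onto $\C_n^\tau$. It keeps each maximal run of equal entries intact and merges no two of them, so it preserves $\plat$.

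By~\eqref{eq:order}, each copy of $z$ has a copy of $\sigma_{i+1}$ somewhere to its right and, if $i>1$, a copy of $\sigma_{i-1}$ somewhere to its left. So each block lies immediately between two small entries $x$ and $y$, except for the block that begins $\pi$ when $i=1$. That block is a run $z^a$, because the first entry of $\pi$ other than $z=\sigma_1$ is the small entry $\sigma_2$.

Only adjacent pairs that meet a block are affected by $h$. Changing $z$ to $0$ turns $V$ into a word $V'$ with the same descents, since $V$ has no small entries. All other descents that meet a block are marked by bars below, where $\mid_b$ stands for a bar that is present only when $b>0$:
$$\begin{array}{rcll}
x\ z^a\ V\mid z^b\mid_b y&\longmapsto& x\mid_b 0^b\ V'\mid 0^a\ y,\\[3pt]
x\ z^a\mid y&\longmapsto& x\mid 0^a\ y,\\[3pt]
z^a\mid y&\longmapsto& 0^a\ y&\text{(the initial block, when $i=1$).}
\end{array}$$
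The first two lines preserve the number of descents, and the third lowers it by one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
If $\maj(\sigma)=0$, the statement is Equation~\eqref{eq:base}. Otherwise, take $i$, $z$ and $\tau$ as in Lemma~\ref{lem:hop}. The set $\Des(\tau)$ is obtained from $\Des(\sigma)$ by replacing $i$ with $i-1$ if $i>1$, and by deleting $i$ if $i=1$. So $\maj(\tau)=\maj(\sigma)-1$, and the lemma says that
$$t^{-\des(\sigma)}\,C_n^\sigma(t,u)=t^{-\des(\tau)}\,C_n^\tau(t,u).$$
Adding $1$ to all entries less than $z$ turns $\tau$ into an element of $\S_n$ without changing any comparison. By induction, the right-hand side equals $N_n(t,u)$.
\end{proof}

\begin{example}
For $\sigma=241356$, two applications of $h$ reach the identity permutation. Below, blocks are underlined, and the second arrow in each line adds $1$ to the entries less than $z$:
$$\begin{array}{llccccc}
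\sigma=241356,&z=4:&2\underline{4}132\underline{54}13566&\stackrel{h}{\longmapsto}&2\underline{0}132\underline{05}13566&\longmapsto&312431524566,\\[3pt]
\sigma=312456,&z=3:&\underline{3}12\underline{43}1524566&\stackrel{h}{\longmapsto}&\underline{0}12\underline{04}1524566&\longmapsto&123142534566.
\end{array}$$
The first word has four descents and one plateau. The last one encodes the path $\E\E\E\N\E\N\E\N\N\N\E\N$, which has $4-\des(241356)=3$ high peaks and one low peak.
\end{example}

\section{Generalization to canon permutations}\label{sec:general}

Fix $k\ge1$, and let $\C_n^{k,\sigma}$ be the set of words with $k$ copies of each entry of $\sigma$ that satisfy~\eqref{eq:order}. As $\sigma$ ranges over $\S_n$, these words are the {\em canon permutations} of~\cite{E1,E2}. Let $C_n^{k,\sigma}(t,u)$ be the sum of $t^{\des(\pi)}u^{\plat(\pi)}$ over $\pi\in\C_n^{k,\sigma}$. The same argument gives the main result of~\cite{E2}.

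\begin{theorem}[Elizalde~\cite{E2}]
For all $k\ge1$ and $\sigma\in\S_n$, we have $C_n^{k,\sigma}(t,u)=t^{\des(\sigma)}\,C_n^{k,\iota}(t,u)$. Consequently,
$$\sum_{\sigma\in\S_n}C_n^{k,\sigma}(t,u)=A_n(t)\,C_n^{k,\iota}(t,u).$$
\end{theorem}

\begin{proof}
The proof of Lemma~\ref{lem:hop} uses only condition~\eqref{eq:order}, and never the fact that the number of copies is two. The induction on $\maj(\sigma)$ therefore shows that $t^{-\des(\sigma)}\,C_n^{k,\sigma}(t,u)$ equals its value at $\sigma=\iota$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AGPS} K.~Archer, A.~Gregory, B.~Pennington and S.~Slayden, Pattern restricted quasi-Stirling permutations, {\em Australas. J. Combin.} 74 (2019), 389--407.

\bibitem{BD} M.~Beck and D.~Deligeorgaki, Canon permutation posets, arXiv:2410.03245.

\bibitem{Br} P.~Br\"and\'en, Actions on permutations and unimodality of descent polynomials, {\em European J. Combin.} 29 (2008), 514--531.

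\bibitem{DM} D.~Deligeorgaki and K.~Menon, How to bounce your canon permutation, arXiv:2603.22565.

\bibitem{E1} S.~Elizalde, Descents on nonnesting multipermutations, arXiv:2204.00165.

\bibitem{E2} S.~Elizalde, Canon permutations and generalized descents of standard Young tableaux, arXiv:2403.14914.

\bibitem{FS} D.~Foata and V.~Strehl, Rearrangements of the symmetric group and enumerative properties of the tangent and secant numbers, {\em Math. Z.} 137 (1974), 257--264.

\bibitem{GS} I.~Gessel and R.~P.~Stanley, Stirling polynomials, {\em J. Combin. Theory Ser. A} 24 (1978), 24--33.

\bibitem{LMZ} Z.~Lin, J.~Ma and P.~B.~Zhang, Plateaux on generalized Stirling permutations and partial $\gamma$-positivity, arXiv:2005.06689.

\bibitem{Su} R.~A.~Sulanke, Generalizing Narayana and Schr\"oder numbers to higher dimensions, {\em Electron. J. Combin.} 11 (2004), \#R54.

\end{thebibliography}

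\end{document}
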